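\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{openprob}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\OB}{\mathsf{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for the Meyerson Sketch under Adaptive Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Meyerson sketch is a basic randomized algorithm for online facility location. Cohen, Gribelyuk, Manurangsi, and Stemmer showed that on an adaptively generated stream of aspect ratio $\Delta$, its expected cost is within a factor $O(\log\Delta/\log\log\Delta)$ of the cost of an independent replay. Against the offline optimum of a stream of $n$ points they lose a further factor $O(\log n/\log\log n)$, and they asked for the true competitive ratio.

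We show that their theorem holds with the replay replaced by the optimum in hindsight, and with $\Delta$ replaced by $M=\min\{n,\Delta\}$. The competitive ratio under adaptive inputs is $(2+o(1))\ln M/\ln\ln M$. A fixed sequence attains this ratio, so adaptivity does not affect even its leading constant. We also find the best factor in the comparison with the replay. In metric spaces it is $(1+o(1))\ln M/\ln\ln M$ for the number of facilities and $(8-4\sqrt3+o(1))\ln M/\ln\ln M$ for the total cost. The competitive bound holds with high probability at all times, with an additive term of optimal order, and it removes the loss due to adaptivity from Meyerson-based $k$-clustering.
\end{abstract}

\section{Introduction}

An algorithm for \emph{online facility location} receives points $x_1,x_2,\dots$ of a metric space $(\Xx,d)$. It serves each point on arrival, either by opening a facility (a \emph{center}) there at price $f$, or by paying the distance to the nearest open center. If it opens $K$ centers and pays $Q$ for routing, its cost is $C=fK+Q$. The benchmark is the offline optimum
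\[
\OPT=\inf_{F\subseteq\Xx}\Bigl(f|F|+\sum_t d(x_t,F)\Bigr).
\]

\subsection{The Meyerson Sketch}

Meyerson's algorithm~\cite{Mey01} stores only its center set $S$, and opens an arriving point $x$ with probability $\min\{1,d(x,S)/f\}$. Fotakis~\cite{Fot08} proved that on fixed sequences of $n$ points it is $O(\log n/\log\log n)$-competitive, and that no online algorithm has a ratio of smaller order. Better ratios are known when the arrival order is wholly or partly random~\cite{Mey01,Lang18,KNR23,GLR26}. The weighted center set is also a standard summary for streaming $k$-median and $k$-means~\cite{COP03,BMORST11}. To cover $k$-means one allows a \emph{semi-metric}, in which $d(x,z)\le\alpha(d(x,y)+d(y,z))$ for a constant $\alpha\ge1$.

\subsection{The Sketch under Adaptive Inputs}

The classical analyses fix an optimal solution before any coin is tossed. This is impossible when the stream reacts to the published centers, as it does in adversarially robust streaming~\cite{BJWY22}, because the optimal solution then depends on the coins.

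Cohen, Gribelyuk, Manurangsi, and Stemmer~\cite{CGMS26} therefore compare the \emph{adaptive run} $\A$ with an \emph{oblivious replay} $\OB$, which processes the same stream using independent coins. Write
\[
L_M=\frac{\ln M}{\ln\ln M},
\]
and let $\Lambda\le\Delta$ be the aspect ratio of the stream with the largest distance capped at $f$. Their main theorem, with its explicit factor evaluated asymptotically, gives
\begin{equation}\label{eq:prior}
\E[K^\A]\le(1+o(1))L_\Lambda\,\E[K^\OB],\qquad
\E[C^\A]\le(2+o(1))L_\Lambda\,\E[C^\OB].
\end{equation}
These bounds limit \emph{inflation}. The same bounds with the runs exchanged limit \emph{deflation}, and attacks on the line match all of them up to constant factors.

Composing \eqref{eq:prior} with Fotakis's theorem gives $\E[C^\A]=O(L_\Lambda L_n)\,\E[\OPT]$. For polynomial aspect ratio this is the square of the oblivious guarantee, and to our knowledge it is the best previous bound. The first open problem of~\cite{CGMS26} asks for the true ratio. In the terminology of Ben-David et al.~\cite{BBKTW94}, this is the competitive ratio against an adaptive offline adversary.

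\begin{question}\label{q:main}
Does adaptivity increase the competitive ratio of the Meyerson sketch? And what are the best possible factors in \eqref{eq:prior}?
\end{question}

\subsection{Overview of the Model and Results}

We use the model of~\cite{CGMS26}. A \emph{generator} chooses the points and the stopping time. A \emph{one-sided} generator sees only the adaptive run, while a \emph{two-sided} generator sees both runs. We call a generator \emph{$M$-bounded} if its stream always satisfies $\min\{n,\Lambda\}\le M$. All our upper bounds allow two-sided generators. Our lower bounds use deterministic one-sided generators whose streams have both length and aspect ratio at most $M$. Asymptotic notation refers to $M\to\infty$ with $\alpha$ fixed.

\subsubsection{Competitive ratio}

Our main theorem answers the first part of Question~\ref{q:main} and resolves the open problem.

\begin{theorem}[Informal; see Theorem~\ref{thm:main} and Proposition~\ref{prop:oblivious}]\label{thm:intromain}
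In every semi-metric space, every $M$-bounded generator satisfies
\[
\E[C^\A]\le(2+o(1))L_M\,\E[\OPT],\qquad f\,\E[K^\A]\le(1+o(1))L_M\,\E[\OPT].
\]
A fixed sequence on the line attains both leading constants. Moreover, for $\delta\in(0,\frac12]$, with probability at least $1-\delta$, all prefixes of the stream satisfy
\[
C^\A_t\le O(L_M)\,\OPT_t+O\bigl(f\ln\tfrac1\delta\bigr).
\]
\end{theorem}

Since $\OPT\le C^\OB$ on every path, Theorem~\ref{thm:intromain} contains the cost bound in \eqref{eq:prior}, and it applies to streams of unbounded aspect ratio. It also lowers the additive term of the high-probability cost bound in~\cite{CGMS26} from $O(L_\Lambda f\ln\frac1\delta)$ to $O(f\ln\frac1\delta)$, which is optimal.

\subsubsection{The exact price of adaptivity}

Let $\alpha_0=(1+\sqrt2)/2\approx1.207$, and define
\begin{equation}\label{eq:calpha}
c_1=8-4\sqrt3\approx1.072,\qquad c_\alpha=2-\frac1\alpha\quad\text{for }\alpha\ge\alpha_0 .
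\end{equation}

\begin{theorem}[Informal; see Theorems~\ref{thm:replay}, \ref{thm:line} and~\ref{thm:star}]\label{thm:introgap}
Consider the smallest factor that bounds both inflation and deflation in expectation, over all $\alpha$-semi-metrics and all $M$-bounded generators.
\begin{enumerate}
\item[(i)] For the center count it is $(1+o(1))L_M$. This is attained in each direction on the line.
\item[(ii)] For the total cost it is $(c_\alpha+o(1))L_M$, when $\alpha=1$ or $\alpha\ge\alpha_0$.
\end{enumerate}
Both statements hold for one-sided and for two-sided generators.
\end{theorem}

In terms of $\Lambda$, the upper bound in (i) is that of \eqref{eq:prior}. The new parts of (i) are the dependence on $n$ and the matching lower bounds; the attacks of~\cite{CGMS26} are stated with leading constants $1/25$ and $1/28$. In (ii) both bounds are new, and the extremal generator deflates.

The additive term in the high-probability bound for \emph{counts} is also left open in~\cite{CGMS26}. It behaves differently from the term for costs. If the multiplicative factor is $cL_M$ for a constant $c>1$, then the best coefficient of $\ln\frac1\delta$ is $(\ln M)^{1/c+o(1)}$ (Theorem~\ref{thm:counttail}).

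\subsubsection{Streaming $k$-clustering}

For $\Delta=n^{O(1)}$, the clustering sketch of~\cite{CGMS26} turns an offline $\rho$-approximation into an adaptively robust $O(\rho L_\Delta)$-approximation that uses $O(L_\Delta k\log^2n)$ words. We remove the factor $L_\Delta$ from both bounds, in every semi-metric space (Corollary~\ref{cor:cluster}). In Euclidean space, robust $(1+\eps)$-approximations are known by other methods~\cite{BHMSSZ21,GJKWXZ26}.

\subsection{Technical Overview}

Let $f=1$, and let $a_t$ be the opening probability at step $t$.

\paragraph{Comparison with the optimum.}
The openings in a set of steps can be estimated by the sum of their probabilities, provided membership in the set is decided before each coin is tossed. Sets defined through the optimum in hindsight lack this property. We instead split the steps using only the past. A step is \emph{crowded} if at least $\eps/a_t$ of the points seen so far lie within distance $a_t/\mu$ of $x_t$, and \emph{sparse} otherwise. Two deterministic bounds then hold for every solution $F$ at once.
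\begin{itemize}
\item \textbf{Few crowded steps open.} Such an opening either moves the sketch much closer to a center of $F$, or lies among many points that $F$ pays to serve.
\item \textbf{Sparse steps have small total probability.} Those far from $F$ are paid for by the routing cost of $F$. Those near a center of $F$ contribute at most $2\eps$ per distance scale, since otherwise the last of them would be crowded.
\end{itemize}
Probability enters only through the sparse steps, whose definition does not involve $F$. Hence no union bound over solutions is needed. Letting $\eps$ tend to zero makes their contribution a lower-order term, which gives the sharp constant.

Testing the demand in a ball of radius proportional to $d(x_t,S)$ is an idea from Fotakis's deterministic algorithm~\cite{Fot08}, as is the split into points near to and far from $F$. We use the test only in the analysis. The geometric decay of openings near a fixed point comes from the charging lemma of~\cite{CGMS26}.

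\paragraph{Comparison with the replay.}
The charging argument of~\cite{CGMS26} sends about $L_M$ adaptive openings to each replay center. A center that both runs opened together receives no charge. A potential function shows that the replay pays at least $2/c_\alpha$, on average, for each of its other centers.

\paragraph{Attacks.}
As in~\cite{CGMS26}, a center held by only one run is exploited by a sequence of points that approaches it geometrically. Each point of that sequence becomes a center held only by the other run, so the step can be iterated. Iterating makes the setup cost negligible. For total cost, a star-shaped space produces such centers at the lowest price that the potential function allows.

\paragraph{Roadmap.}
Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and the basic tools. Section~\ref{sec:opt} proves the main theorem, and Section~\ref{sec:replay} proves the upper bounds against the replay. The attacks are in Sections~\ref{sec:line} and~\ref{sec:star}. Section~\ref{sec:cluster} treats clustering, and Section~\ref{sec:open} lists what remains open.

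\section{The Model}\label{sec:model}

An \emph{$\alpha$-semi-metric} on $\Xx$ is a symmetric function $d\ge0$ that vanishes exactly on the diagonal and satisfies $d(x,z)\le\alpha(d(x,y)+d(y,z))$. We rescale distances so that $f=1$, and set $d(x,\emptyset)=\infty$.

\medskip\noindent\textbf{Generators.}
Let $U_t,U'_t$ $(t\ge1)$ be independent and uniform on $[0,1)$, and let $W$ be independent of them. Put $\Gg_t=\sigma(W,U_{\le t},U'_{\le t})$. A process is \emph{predictable} if its value at step $t$ is $\Gg_{t-1}$-measurable. A \emph{two-sided generator} is a predictable sequence of points $(x_t)_{t\ge1}$ together with a stopping time $\tau\ge1$. It is \emph{one-sided} if neither depends on $U'$. Unless stated otherwise, generators are two-sided. Finite streams are padded with copies of $x_1$, which cost nothing. Values at $\tau=\infty$ are monotone limits.

\medskip\noindent\textbf{The two runs.}
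The center sets $S^\A_0$ and $S^\OB_0$ are empty. At step $t$ the opening probabilities are
\[
a_t=\min\{1,d(x_t,S^\A_{t-1})\},\qquad b_t=\min\{1,d(x_t,S^\OB_{t-1})\}.
\]
The indicators $o_t=\mathbf 1\{U_t<a_t\}$ and $o'_t=\mathbf 1\{U'_t<b_t\}$ record whether each run adds $x_t$ to its centers. We write
\[
K^\A_t=\sum_{s\le t}o_s,\qquad Q^\A_t=\sum_{s\le t}(1-o_s)a_s,\qquad C^\A_t=K^\A_t+Q^\A_t,
\]
and similarly for $\OB$.

\begin{remark}[Exchanging the runs~\cite{CGMS26}]\label{rem:exchange}
Swapping $U$ and $U'$ preserves the class of two-sided generators. Every bound proved for this class therefore also holds with $\A$ and $\OB$ exchanged.
\end{remark}

\noindent\textbf{The optimum.}
A \emph{solution} is a finite nonempty set $F\subseteq\Xx$. Let $\cost_t(F)=\sum_{s\le t}d(x_s,F)$ and $\OPT_t=\inf_F(|F|+\cost_t(F))$. The center set of either run is a solution, so
\begin{equation}\label{eq:optle}
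1\le\OPT_t\le\min\{C^\A_t,C^\OB_t\}\qquad(t\ge1).
\end{equation}

\noindent\textbf{Length and aspect ratio.}
Let $d_{\min}$ and $d_{\max}$ be the extreme nonzero distances among $x_1,\dots,x_t$. Put $\Lambda_t=\min\{1,d_{\max}\}/d_{\min}$, with $\Lambda_t=1$ if these points all coincide. Put $M_t=\min\{t,\Lambda_t\}$. For $M\ge16$, a generator is \emph{$M$-bounded} if almost surely $M_t\le M$ for all $t\le\tau$.

\section{Costs, Counts, and Scales}\label{sec:prelim}

We state the tools of this section for the adaptive run; they hold equally for the replay. The first is from~\cite{CGMS26}.

\begin{lemma}[Fair count]\label{lem:fair}
For predictable $\psi_t\in\{0,1\}$ we have $\E\sum_{t\le\tau}\psi_to_t=\E\sum_{t\le\tau}\psi_ta_t$. The cost of step $t$ has conditional mean $a_t(2-a_t)$, and hence $\E[C^\A_\tau]\le2\,\E[K^\A_\tau]$.
\end{lemma}

\begin{proof}
The event $\{t\le\tau\}$ lies in $\Gg_{t-1}$. Given $\Gg_{t-1}$, the step costs $1$ with probability $a_t$ and costs $a_t$ otherwise. Take conditional expectations term by term and sum.
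\end{proof}

The next lemma uses standard exponential supermartingales~\cite{Fre75}. Versions of (i) and (ii) appear in~\cite{CGMS26}.

\begin{lemma}[Time-uniform bounds]\label{lem:tails}
Let $\psi_t\in\{0,1\}$ be predictable, $\gamma>0$, and $\delta\in(0,1)$. Each of the following holds, with probability at least $1-\delta$, for all $t$ simultaneously:
\begin{enumerate}
\item[(i)] $\sum_{s\le t}\psi_so_s\le2\sum_{s\le t}\psi_sa_s+\ln\frac1\delta$;
\item[(ii)] $\sum_{s\le t}a_s\le2K^\A_t+2\ln\frac1\delta$;
\item[(iii)] $Q^\A_t\le(1+\gamma)K^\A_t+(1+\frac1\gamma)\ln\frac1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ville's inequality~\cite{Vil39}, a nonnegative supermartingale that starts at $1$ ever reaches $1/\delta$ with probability at most $\delta$. For (i), apply it to $\exp(\sum_{s\le t}\psi_s(o_s-2a_s))$, using $1+(e-1)a\le e^{2a}$. For (ii), apply it to $\exp(\sum_{s\le t}(a_s/2-o_s))$, using $1-(1-1/e)a\le e^{-a/2}$.

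For (iii), put $\sigma=\gamma/(1+\gamma)$ and apply it to $\exp(\sigma Q^\A_t-\gamma K^\A_t)$. A step with opening probability $a$ multiplies this process by $(1-a)e^{\sigma a}+ae^{-\gamma}$ in expectation. The first term is concave on $[0,1]$, so it is at most its tangent $1-(1-\sigma)a$ at $0$. The second is at most $a/(1+\gamma)=(1-\sigma)a$.
\end{proof}

The remaining two tools are deterministic.

\begin{fact}[Range]\label{fact:range}
If $M\ge\max\{1,\Lambda_t\}$, the nonzero values among $a_2,\dots,a_t$ lie in an interval $[y,My]$ with $y>0$.
\end{fact}

\begin{proof}
They lie between $\min\{1,d_{\min}\}$ and $\min\{1,d_{\max}\}$.
\end{proof}

Given a parameter $\beta\ge2$, we always write
\[
\theta=\alpha(\beta+1).
\]
Step $s$ \emph{approaches} a point $p\in\Xx$ if $o_s=1$ and $d(x_s,p)\le a_s/\theta$.

\begin{lemma}[Geometric decay; cf.~\cite{CGMS26}]\label{lem:decay}
If steps $s<s'$ both approach $p$, then $a_{s'}\le a_s/\beta$. Hence, for $y>0$ and $H\ge1$, at most $1+\log_\beta H$ steps with $a_s\in[y,Hy]$ approach $p$.
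\end{lemma}

\begin{proof}
The point $x_s$ is a center at step $s'$, so $a_{s'}\le d(x_{s'},x_s)\le\alpha(a_s+a_{s'})/\theta=(a_s+a_{s'})/(\beta+1)$.
\end{proof}

\section{Robustness Guarantees against the Optimum}\label{sec:opt}

Fix $\beta\ge2$ and $\eps\in(0,1]$, and put $\mu=2\alpha\theta$. For each step $s$ let
\[
B_s=\{\,i\le s:\ d(x_i,x_s)\le a_s/\mu\,\}.
\]
Step $s$ is \emph{crowded} if $a_s|B_s|\ge\eps$, and \emph{sparse} otherwise. This classification is predictable. Step $1$ is crowded.

\subsection{Two Charging Lemmas}

Both lemmas hold on every path, for every $t\ge1$, every $M\ge\max\{1,M_t\}$, and every solution $F$.

\begin{lemma}[Crowded openings]\label{lem:crowded}
The number of crowded steps $s\le t$ with $o_s=1$ is at most
\[
\Bigl(2+\log_\beta\frac M\eps\Bigr)|F|+\frac{2\mu}{\eps}\,\cost_t(F).
\]
\end{lemma}

\begin{proof}
Step $1$ contributes $1\le|F|$. Call any other crowded opening $s\le t$ \emph{near} if $d(x_s,F)\le a_s/\theta$, and \emph{far} otherwise.

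\emph{Near openings.} Each of them approaches a point of $F$. If $t\le M$, then crowdedness gives $a_s\in[\eps/M,1]$. Otherwise $\Lambda_t\le M$, and Fact~\ref{fact:range} applies. In both cases Lemma~\ref{lem:decay} allows at most $1+\log_\beta(M/\eps)$ near openings for each point of $F$.

\emph{Far openings.} Let $s$ be far and let $i\in B_s$. Then
\[
\frac{2\alpha a_s}{\mu}=\frac{a_s}\theta<d(x_s,F)\le\alpha\Bigl(\frac{a_s}{\mu}+d(x_i,F)\Bigr),
\]
so $a_s<\mu\,d(x_i,F)$. Now fix $i$. Every far opening $s$ with $i\in B_s$ approaches $x_i$, because $\mu\ge\theta$. By Lemma~\ref{lem:decay}, the values $a_s$ of these openings at least halve from one to the next. Their sum is thus at most $2\mu\,d(x_i,F)$. It follows that
\[
\eps\cdot\#\{\text{far openings}\}\le\sum_{s\text{ far}}a_s|B_s|=\sum_{i\le t}\ \sum_{s\text{ far}:\,i\in B_s}a_s\le2\mu\,\cost_t(F).\qedhere
\]
\end{proof}

\begin{lemma}[Sparse steps]\label{lem:sparse}
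The sum of $a_s$ over the sparse steps $s\le t$ is at most
\[
\eps\,(3+2\log_2M)\,|F|+3\alpha\mu\,\cost_t(F).
\]
\end{lemma}

\begin{proof}
Discard the steps with $a_s=0$. If $t\le M$, also discard those with $a_s\le\eps/M$, which contribute at most $\eps$ in total; the remaining sparse steps have $a_s\in[\eps/M,\eps]$. If $t>M$, use Fact~\ref{fact:range}. In both cases the remaining values $a_s$ are covered by at most $1+\log_2M$ intervals of the form $[y,2y)$.

The steps with $d(x_s,F)>a_s/(3\alpha\mu)$ contribute at most $3\alpha\mu\,\cost_t(F)$. Group the other steps by their nearest point of $F$ and by the interval that contains $a_s$. Let $s$ be the last step of a group. Each step $i$ of that group has $a_i\le2a_s$, so
\[
d(x_i,x_s)\le\alpha\cdot\frac{a_i+a_s}{3\alpha\mu}\le\frac{a_s}\mu .
\]
The group is therefore contained in $B_s$. Since $s$ is sparse, the group contributes at most $2a_s|B_s|<2\eps$. There are at most $(1+\log_2M)|F|$ groups.
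\end{proof}

\subsection{The Competitive Ratio}

\begin{proposition}[All solutions at once]\label{prop:master}
Fix a generator, $\beta\ge2$, $\eps\in(0,1]$, and $\delta\in(0,1)$. With probability at least $1-\delta$, simultaneously for all $t\ge1$, all $M\ge\max\{1,M_t\}$, and all solutions $F$,
\[
K^\A_t\le\Bigl(8+\log_\beta\frac M\eps+4\eps\log_2M\Bigr)|F|+\frac{24\alpha^3\beta}{\eps}\,\cost_t(F)+\ln\frac1\delta .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tails}(i) to the indicator of the sparse steps. The resulting event involves neither $F$ nor $M$. On this event, $K^\A_t$ is at most the bound of Lemma~\ref{lem:crowded}, plus twice the bound of Lemma~\ref{lem:sparse}, plus $\ln\frac1\delta$. The coefficient of $\cost_t(F)$ is $(2/\eps+6\alpha)\mu\le(8\alpha/\eps)\cdot3\alpha^2\beta$.
\end{proof}

\begin{theorem}[Competitiveness under adaptive inputs]\label{thm:main}
For every $\alpha\ge1$ there are numbers $\kappa_M=(1+o(1))L_M$ such that the following hold for every $\alpha$-semi-metric space, every generator, and all $\delta\in(0,1)$ and $\gamma\in(0,1]$.
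\begin{enumerate}
\item[(i)] With probability at least $1-\delta$, for all $t\ge1$ and all $M\ge\max\{16,M_t\}$,
\[
K^\A_t\le\kappa_M\,\OPT_t+\ln\tfrac1\delta .
\]
\item[(ii)] With probability at least $1-\delta$, for all such $t$ and $M$,
\[
C^\A_t\le(2+\gamma)\kappa_M\,\OPT_t+\tfrac5\gamma\ln\tfrac2\delta .
\]
\item[(iii)] If the generator is $M$-bounded, then
\[
\E[K^\A_\tau]\le(\kappa_M+1)\,\E[\OPT_\tau],\qquad \E[C^\A_\tau]\le2(\kappa_M+1)\,\E[\OPT_\tau],
\]
and also $\E\bigl[\sup_{1\le t\le\tau}C^\A_t/\OPT_t\bigr]\le(2+o(1))L_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For each integer $j\ge1$, apply Proposition~\ref{prop:master} with
\[
\eps_j=j^{-2},\qquad\beta_j=2+e^j/j^4,\qquad\delta_j=\delta/(2j^2).
\]
Since $\sum_j\delta_j<\delta$, all these events hold together with probability at least $1-\delta$. Given $M$, use the event with $j=\lceil\ln\ln M\rceil$. As $|F|\ge1$, it gives $K^\A_t\le\kappa'|F|+\kappa''\cost_t(F)+\ln\frac1\delta$ for every $F$, where
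\[
\kappa'=8+\log_{\beta_j}(j^2M)+\frac{4\log_2M}{j^2}+\ln(2j^2),\qquad\kappa''=24\alpha^3j^2\beta_j .
\]
We have $\ln\beta_j=(1-o(1))\ln\ln M$, so $\kappa'=(1+o(1))L_M$. Also $\kappa''=O(\ln M/(\ln\ln M)^2)=o(L_M)$. Set $\kappa_M=\max\{\kappa',\kappa''\}$ and take the infimum over $F$.

(ii) Combine (i) with Lemma~\ref{lem:tails}(iii), each at failure probability $\delta/2$. The coefficient of $\ln\frac2\delta$ is $3+\gamma+1/\gamma\le5/\gamma$.

(iii) By (i), the variable $Y=\sup_{1\le t\le\tau}\max\{0,K^\A_t-\kappa_M\OPT_t\}$ satisfies $\Pr[Y>y]\le e^{-y}$. Thus $\E[Y]\le1\le\E[\OPT_\tau]$, which proves the bound on the count. Lemma~\ref{lem:fair} then gives the bound on the cost. Finally, divide (ii) by $\OPT_t\ge1$ and integrate the tail. The expected supremum is at most $(2+\gamma)\kappa_M+10/\gamma$, and we take $\gamma=L_M^{-1/2}$.
\end{proof}

\subsection{High-probability Robustness}

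Theorem~\ref{thm:main}(ii), inequality \eqref{eq:optle}, and Remark~\ref{rem:exchange} give the following.

\begin{corollary}\label{cor:whp}
For every $M$-bounded generator, $\gamma\in(0,1]$, and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
C^\A_t\le(2+\gamma)\kappa_M\,C^\OB_t+\tfrac5\gamma\ln\tfrac2\delta\qquad\text{for all }t\le\tau .
\]
The same holds with the runs exchanged.
\end{corollary}

\begin{remark}[The additive term is optimal]
On the line, present $0$ and then $j$ copies of $\frac12$. With probability $2^{-j-1}$, the adaptive run rejects every copy and the replay opens the first. Then $C^\A=1+j/2$ and $C^\OB=2$, while $\Lambda=1$. So an additive term $\Omega(\ln\frac1\delta)$ is needed as $\delta\to0$, whatever function of $M$ is used as the factor.
\end{remark}

\section{Robustness Guarantees against the Replay}\label{sec:replay}

Let $N_t=\sum_{s\le t}o'_s(1-o_s)\le K^\OB_t$ be the number of steps at which only the replay opens.

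\subsection{A Refined Dear Charging Lemma}

Fix $M\ge16$ and $\beta\ge2$. Step $s$ is \emph{cheap} if $a_s\le\theta b_s$. It is \emph{negligible} if $s\le M$ and $a_s\le1/M$. It is \emph{dear} if it is neither. These classes are predictable, and step $1$ is cheap. The next lemma adapts the charging lemma of~\cite{CGMS26}, with $N_t$ in place of $K^\OB_t$ and $M$ in place of $\Lambda$.

\begin{lemma}\label{lem:dear}
If $M_t\le M$, then at most $(1+\log_\beta M)N_t$ dear steps $s\le t$ have $o_s=1$. The sum of $a_s$ over the steps $s\le t$ that are not dear is at most $1+\theta\sum_{s\le t}b_s$.
\end{lemma}

\begin{proof}
The second claim follows from the definitions. At a dear opening $s$ we have $b_s<a_s/\theta<1$. So some $v\in S^\OB_{s-1}$ has $d(x_s,v)=b_s$, and step $s$ approaches $v$. Since $a_s>b_s$, we have $v\notin S^\A_{s-1}$. Hence $v$ was opened at one of the steps counted by $N_t$. If $t\le M$, all dear steps up to $t$ have $a_s\in[1/M,1]$; otherwise Fact~\ref{fact:range} applies. By Lemma~\ref{lem:decay}, at most $1+\log_\beta M$ of them approach any one $v$.
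\end{proof}

\subsection{The Price of an Unshared Center}

\begin{lemma}\label{lem:price}
Let $\alpha=1$ or $\alpha\ge\alpha_0$, and put $\lambda=2/c_\alpha$ with $c_\alpha$ as in \eqref{eq:calpha}. Every generator satisfies $\lambda\,\E[N_\tau]\le\E[C^\OB_\tau]$.
\end{lemma}

\begin{proof}
Note that $1\le\lambda\le2$. Below we choose a bounded nondecreasing function $V$ with $0\le V(r)\le r$. Define
\[
\Phi_t=\sum_{u\in S^\A_t}V\bigl(d(u,S^\OB_t)\bigr),\qquad Z_t=\lambda N_t+\Phi_t-C^\OB_t .
\]
It suffices to show that $Z$ is a supermartingale. Indeed, $Z_0=0$ and $\Phi_t\ge0$, so the claim follows by stopping at $\min\{\tau,T\}$ and letting $T\to\infty$.

\emph{The drift.} Condition on $\Gg_{t-1}$ and write $a=a_t$, $b=b_t$. The existing terms of $\Phi$ cannot increase. If $b=0$, then $Z$ cannot increase either, so assume $b>0$. The expected increments of $N$ and $C^\OB$ are $b(1-a)$ and $b(2-b)$. A nonzero new term of $\Phi$ appears only if the adaptive run opens and the replay does not, and that term equals $V(b)$. These three contributions to the drift add up to $b\,\phi(a,b)$, where
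\[
\phi(a,b)=\lambda(1-a)-(2-b)+a(1-b)\frac{V(b)}b .
\]

Suppose that $a\le b/(2\alpha)$. Then some $u\in S^\A_{t-1}$ has $d(x_t,u)=a$, and the triangle inequality gives $d(u,S^\OB_{t-1})\ge b/\alpha-a$. With probability $b$ the replay opens $x_t$, and the term of $u$ falls to at most $V(a)$. So the drift is nonpositive provided that
\begin{equation}\label{eq:drift}
\phi(a,b)\le V(b/\alpha-a)-V(a)\qquad\text{for }0<b\le1,\quad 0\le a\le b/(2\alpha).
\end{equation}
This condition also covers $a>b/(2\alpha)$. The function $\phi$ is nonincreasing in $a$, since $V(b)/b\le1\le\lambda$, and \eqref{eq:drift} gives $\phi(b/(2\alpha),b)\le0$. It remains to choose $V$ and verify \eqref{eq:drift}.

\emph{The case $\alpha=1$.} Here $\lambda=2-\eta$ with $\eta=1-\sqrt3/2$. Take $V(r)=\max\{0,\min\{r,1\}-\eta\}$. Since $V(b-a)\ge b-a-\eta$, it suffices to show that
\[
V(a)+a(1-b)\frac{V(b)}b\le(1-\eta)a .
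\]
For $a\le\eta$, this follows from $V(a)=0$ and $V(b)\le(1-\eta)b$. For $a>\eta$, it reads $a\bigl(\eta+(1-b)(b-\eta)/b\bigr)\le\eta$. As $a\le b/2$, this follows from
\[
2\eta-\eta b-(1-b)(b-\eta)=b^2-(1+2\eta)b+3\eta=\Bigl(b-\frac{3-\sqrt3}2\Bigr)^2\ge0 .
\]

\emph{The case $\alpha\ge\alpha_0$.} Here $\lambda=2\alpha/(2\alpha-1)$, so $\lambda/(2\alpha)=\lambda-1$. Take $V(r)=\frac\lambda2\min\{r,1/\alpha\}$. The right side of \eqref{eq:drift} equals $(\lambda-1)b-\lambda a$. The left side minus the right side is therefore
\[
(1-b)\Bigl(\lambda-2+\frac abV(b)\Bigr)\le(1-b)\Bigl(\lambda-2+\frac{\lambda}{4\alpha^2}\Bigr)=-(1-b)\,\frac{4\alpha^2-4\alpha-1}{2\alpha(2\alpha-1)} .
\]
This is nonpositive, because $\alpha_0$ is the larger root of $4\alpha^2-4\alpha-1$.
\end{proof}

\subsection{Inflation and Deflation Upper Bounds}

\begin{theorem}\label{thm:replay}
Every $M$-bounded generator satisfies $\E[K^\A_\tau]\le(1+o(1))L_M\,\E[K^\OB_\tau]$. If $\alpha=1$ or $\alpha\ge\alpha_0$, it also satisfies
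\[
\E[C^\A_\tau]\le(c_\alpha+o(1))L_M\,\E[C^\OB_\tau].
\]
Both bounds also hold with the runs exchanged.
\end{theorem}

\begin{proof}
Take $\beta=2+\ln M/(\ln\ln M)^2$, so that $\theta=o(L_M)$ and $1+\log_\beta M=(1+o(1))L_M$. By Lemmas~\ref{lem:fair} and~\ref{lem:dear}, and since $K^\OB_\tau\ge1$,
\[
\E[K^\A_\tau]\le(1+\log_\beta M)\,\E[N_\tau]+(\theta+1)\,\E[K^\OB_\tau].
\]
The bound on the count follows from $N_\tau\le K^\OB_\tau$. For the cost, use $\E[C^\A_\tau]\le2\,\E[K^\A_\tau]$, Lemma~\ref{lem:price}, and $K^\OB_\tau\le C^\OB_\tau$. Remark~\ref{rem:exchange} gives the last claim.
\end{proof}

\subsection{The Additive Term for Counts}

Fix $c>1$. Let $D_c(M)$ be the infimum of all $D$ such that every $M$-bounded generator and every $\delta\in(0,\frac12]$ satisfy
\[
\Pr\bigl[K^\A_t\le cL_MK^\OB_t+D\ln\tfrac1\delta\ \text{ for all }t\le\tau\bigr]\ge1-\delta .
\]

\begin{theorem}\label{thm:counttail}
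$D_c(M)=(\ln M)^{1/c+o(1)}$. The lower bound holds for one-sided generators on the line.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Fix $c'\in(1,c)$ and take $\beta=(\ln M)^{1/c'}$, so that $\log_\beta M=c'L_M$. Apply Lemma~\ref{lem:tails}(i) to the steps that are not dear, and Lemma~\ref{lem:tails}(ii) to the replay, each at failure probability $\delta/2$. Together with Lemma~\ref{lem:dear} they give, for all $1\le t\le\tau$,
\[
K^\A_t\le(c'L_M+4\theta+3)K^\OB_t+(4\theta+1)\ln\tfrac2\delta .
\]
Since $\theta=o(L_M)$ and $\ln\frac2\delta\le2\ln\frac1\delta$, we get $D_c(M)=O((\ln M)^{1/c'})$. Now let $c'$ tend to $c$.
\end{proof}

The lower bound is proved in Section~\ref{sec:taillower}.

\section{The Inflation and Deflation Attacks on the Line}\label{sec:line}

\begin{theorem}\label{thm:line}
For all large $M$ there is a deterministic one-sided generator on the line, whose stream has length and aspect ratio at most $M$, such that
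\[
\E[K^\A_\tau]\ge(1-o(1))L_M\,\E[K^\OB_\tau]\qquad\text{and}\qquad\E[C^\A_\tau]\ge(1-o(1))L_M\,\E[C^\OB_\tau].
\]
Another such generator satisfies both inequalities with the runs exchanged.
\end{theorem}

In this section and the next, $M$ is large and
\[
\ell=\ln M,\qquad m=\lceil\ln\ell\rceil,\qquad w=20m,\qquad\zeta=\ell^{-10}.
\]
Note that $e^{-w/2}\le\zeta$.

\subsection{Ladders}

Our building block is a variant of the extraction sequence of~\cite{CGMS26}. Let $0<r\le1/\ell$. A location $z$ is \emph{$r$-isolated} if every presented point other than $z$ is at distance at least $r$ from it. A \emph{ladder} at $z$ has radius $r$, a ratio $R\ge2$, and a height $h$. For $j=1,\dots,h$ in order, it presents
\[
n_j=\lceil wR^{j-1}/r\rceil\quad\text{copies of the \emph{rung}}\quad y_j=z+rR^{-j}.
\]
A run opens at most $h$ centers during a ladder. Also,
\begin{equation}\label{eq:laddermass}
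\sum_{j\le h}n_j\,|y_j-z|\le2wh/R .
\end{equation}

\begin{lemma}[Ladder]\label{lem:ladder}
Condition on the history before a ladder at an $r$-isolated location $z$, and consider either run during the ladder.
\begin{enumerate}
\item[(i)] If the run holds $z$, it opens at most $2wh/R$ centers in expectation. It opens none with probability at least $e^{-4wh/R}$.
\item[(ii)] If the run does not hold $z$, it opens all rungs with probability at least $1-h\zeta$. Its expected cost is at least $(2-1/\ell)(h-1)(1-h\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each copy of $y_j$ is opened with conditional probability at most $|y_j-z|\le\frac12$. Use \eqref{eq:laddermass}, together with $1-x\ge e^{-2x}$ on $[0,\frac12]$.

(ii) Until the run opens $y_j$, all its centers are at distance at least $rR^{1-j}/2$ from $y_j$. It therefore misses $y_j$ with probability at most $e^{-w/2}\le\zeta$. For the cost, consider the steps at which the run already holds $y_1$. Their opening probabilities are at most $r\le1/\ell$. By Lemma~\ref{lem:fair}, their expected cost is at least $2-1/\ell$ times their expected number of openings. That number is at least $(h-1)(1-h\zeta)$.
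\end{proof}

We use two kinds of ladder. A \emph{short} ladder has $R=\ell^{10}$ and $h=m$. A \emph{long} ladder has
\begin{equation}\label{eq:long}
R=\ell\ln\ell,\qquad h=\Bigl\lfloor\frac{\ell-\sqrt\ell}{\ln R}\Bigr\rfloor .
\end{equation}
For a long ladder, $h=(1-o(1))L_M$ and $wh/R=o(1)$. A run that holds $z$ thus has expected count and cost $o(1)$ on it. A run that does not hold $z$ has expected count $(1-o(1))L_M$ and expected cost at least $(2-o(1))L_M$.

\medskip\noindent\textbf{Resources.}
A ladder has at most $4wR^h/r$ steps, and each rung is at distance at least $rR^{-h}$ from $z$ and from all other locations presented before it. We have $R^h=e^{O(m^2)}$ for a short ladder and $R^h\le Me^{-\sqrt\ell}$ for a long one. Every construction below has diameter at most $1$. In each, the number of ladders, the number of steps outside ladders, and the reciprocals of all radii and of all distances between locations that are not rungs are $e^{O(m^2)}$. Length and aspect ratio are therefore at most $Me^{-\sqrt\ell+O(m^2)}\le M$.

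\medskip
A single ladder shows that the constants in Theorem~\ref{thm:main}(iii) are optimal.

\begin{proposition}\label{prop:oblivious}
There is a fixed sequence on the line, of length and aspect ratio at most $M$, on which $\OPT\le1+o(1)$, $\E[K^\A]\ge(1-o(1))L_M$, and $\E[C^\A]\ge(2-o(1))L_M$.
\end{proposition}

\begin{proof}
Present only a long ladder at $0$ with radius $1/\ell$. Bound $\OPT$ by the solution $\{0\}$ using \eqref{eq:laddermass}, and apply Lemma~\ref{lem:ladder}(ii).
\end{proof}

\subsection{The Alternating Generator}

The generator has a depth $g\in\{1,2\}$. Depth $1$ inflates and depth $2$ deflates. The first phase follows the spread attempts of~\cite{CGMS26}.

\begin{itemize}
\item \emph{Seed.} Put $q=\lceil w/\zeta\rceil$ and $r_0=\zeta/q$. Present $0$. Then present the attempts $\zeta+ir_0$, for $i=1,\dots,q$, until the adaptive run opens one. If it opens none, stop. The opened attempt is the only \emph{site} of generation $0$.
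\item \emph{Alternation.} For $i=0,\dots,g-1$, present a short ladder of radius $r_i$ at each site of generation $i$. The rungs of these ladders are the sites of generation $i+1$. Put $r_{i+1}=r_i\ell^{-10m}/2$.
\item \emph{Extraction.} Present a long ladder of radius $r_g$ at each of the $m^g$ sites of generation $g$, and stop.
\end{itemize}

The seed is $r_0$-isolated. For a site $z$ of generation $i<g$, the open intervals of radius $r_{i+1}$ around its rungs are disjoint and lie in $(z,z+r_i)$. Each ladder stays inside the interval of its own site. Hence every site of generation $i$ is $r_i$-isolated when its ladder begins.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
\emph{The seed.} Each attempt has $a_t\ge\zeta$ and $b_t\le2\zeta$. So the seed fails to exist with probability at most $e^{-w}$, and the expected number of attempts is at most $1/\zeta$. Each run therefore opens at most $3$ centers in expectation during this phase. The probability that both runs open the same attempt is at most $\E\sum_t a_tb_t\le2\zeta\,\E\sum_t a_t\le2\zeta$, where the sums range over the attempts.

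\emph{Alternation.} A run \emph{owns} a site if it holds the site and the other run does not. Let $G$ be the event that the adaptive run owns the seed and that, in every short ladder, the owner of the site opens nothing while the other run opens every rung. There are at most $m+1$ short ladders, so Lemma~\ref{lem:ladder} gives
\[
\Pr[\neg G]\le e^{-w}+2\zeta+(m+1)(2w+1)m\zeta=O(\ell^{-9}).
\]
On $G$, ownership alternates between generations. All sites of generation $g$ are then owned by the run $\mathsf X$, where $\mathsf X=\OB$ if $g=1$ and $\mathsf X=\A$ if $g=2$. Let $\mathsf Y$ be the other run.

\emph{Extraction.} The event $G$ is determined before the long ladders begin. By Lemma~\ref{lem:ladder}(ii),
\[
\E[K^{\mathsf Y}_\tau]\ge(1-o(1))\,m^gL_M,\qquad\E[C^{\mathsf Y}_\tau]\ge(2-o(1))\,m^gL_M .
\]
On $G$, the run $\mathsf X$ opens exactly $m^g$ centers in the short ladders, and $o(m^g)$ in expectation in the long ones. Outside $G$ it opens at most one center per rung, and there are $O(\ell^2)$ rungs. Hence
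\[
\E[K^{\mathsf X}_\tau]\le3+(1+o(1))m^g+O(\ell^{-7})=(1+o(1))m^g .
\]
Lemma~\ref{lem:fair} gives $\E[C^{\mathsf X}_\tau]\le(2+o(1))m^g$. Both ratios are thus at least $(1-o(1))L_M$.
\end{proof}

\subsection{The Lower Bound on the Additive Term}\label{sec:taillower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:counttail}]
Fix $c'>c$. Use the generator of depth $1$, but give its long ladders the ratio $R=\ell^{1/c'}$. Their height is still given by the formula in \eqref{eq:long}, so $h=(c'-o(1))L_M$ and the resource bounds are unchanged.

By Markov's inequality, with probability $1-o(1)$ the event $G$ holds and the replay opens at most $\sqrt m$ centers in the seed phase. Condition on such a history. The rest of the stream is fixed, so the two runs are now independent. By Lemma~\ref{lem:ladder}, the adaptive run opens all $mh$ remaining rungs with probability $1-o(1)$, and the replay opens none of them with probability at least $e^{-4wmh/R}$. So with probability greater than $\delta=\frac12e^{-4wmh/R}$,
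\[
K^\A_\tau-cL_MK^\OB_\tau\ge mh-cL_M(m+\sqrt m)=\Omega(mh).
\]
Since $\ln\frac1\delta=O(wmh/R)$, we obtain $D_c(M)=\Omega(R/w)=\ell^{1/c'-o(1)}$. Now let $c'$ tend to $c$.
\end{proof}

\section{The Sharp Deflation Attack}\label{sec:star}

On the line, the cheaper run paid about $2$ for each site it owned. A center opened by attempts of probability $b$ costs only $2-b$ in expectation. However, a larger $b$ makes it more likely that both runs open the same attempt. The next attack balances these two effects.

\begin{theorem}\label{thm:star}
Fix $\alpha\ge1$ and $b\in(0,1]$. For all large $M$ there are an $\alpha$-semi-metric space and a deterministic one-sided generator, whose stream has length and aspect ratio at most $M$, such that
\[
\frac{\E[C^\OB_\tau]}{\E[C^\A_\tau]}\ge\Bigl(\frac{2(2\alpha+1-2b)}{(2\alpha+1-b)(2-b)}-o(1)\Bigr)L_M .
\]
The leading constant is $8-4\sqrt3$ for $\alpha=1$ and $b=(3-\sqrt3)/2$. It is $2-1/\alpha$ for $b=1$.
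\end{theorem}

\subsection{The Generator}

\noindent\textbf{Configuration.}
Put $a=b/(2\alpha)$, $J=\lceil\ell^2\rceil$, and $\xi=(m+1)/\ell$. For large $M$ we have $\xi\le a$. The space consists of a hub $v$ and disjoint copies $I_0,\dots,I_J$ of the segment $[0,\xi]$, each with its usual distance. The hub is at distance $a$ from every other point. Points of different segments are at distance $b$.

A triangle formed by the hub and points of two different segments has sides $a,a,b$, and $b=\alpha(a+a)$. Every other triangle lies within one segment or has its two longest sides equal. So this is an $\alpha$-semi-metric.

\medskip\noindent\textbf{The stream.}
Present a point of $I_0$, followed by $m$ copies of $v$. If the adaptive run now holds $v$, stop. Otherwise, process $I_1,\dots,I_J$ in turn and then stop. In $I_i$, present the attempts $1/\ell,2/\ell,\dots,m/\ell$ until the adaptive run opens one. If it opens an attempt $z$, present a long ladder at $z$ with radius $1/\ell$.

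The location $z$ is $(1/\ell)$-isolated and its rungs lie in $I_i$. All points outside $I_i$ are at distance at least $a\ge1/\ell$ from the rungs, so Lemma~\ref{lem:ladder} applies with the same proof.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $H$ be the event that the adaptive run rejects every copy of $v$. Its probability is $\pi=(1-a)^m$. We have $\pi=o(1)$ and $\pi\ge2^{-m}\ge1/\ell$, so $\pi J\ge\ell$.

\emph{Adaptive cost.} On $H$, every attempt has opening probability exactly $b$. A segment receives at most $1/b$ attempts in expectation, and each has conditional expected cost $b(2-b)$. The ladder costs $o(1)$ in expectation. Hence
\[
\E[C^\A_\tau]\le m+1+\pi J(2-b+o(1))=\pi J(2-b+o(1)).
\]

\emph{Replay cost.} The first $m+1$ points are fixed. So the replay holds $v$ with probability $1-\pi$, independently of $H$. Condition on both events and on the history before $I_i$. The adaptive run opens the $j$th attempt with probability $(1-b)^{j-1}b$, and this depends only on its own coins. The replay opens each attempt with probability $a$ until its first opening in $I_i$, and with probability at most $\xi$ afterwards. The probability that both runs open the same attempt is thus at most
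\[
\sum_{j\ge1}(1-b)^{j-1}b\,\bigl((1-a)^{j-1}a+\xi\bigr)=\frac{ab}{a+b-ab}+\xi=\frac{b}{2\alpha+1-b}+o(1).
\]
The adaptive run opens no attempt with probability $(1-b)^m=o(1)$. In every other case a ladder is presented at a point that the replay does not hold, and it costs the replay at least $(2-o(1))L_M$ in expectation. Therefore
\[
\E[C^\OB_\tau]\ge\pi(1-\pi)J\,\Bigl(\frac{2\alpha+1-2b}{2\alpha+1-b}-o(1)\Bigr)(2-o(1))L_M .
\]
Dividing the two bounds proves the theorem.
\end{proof}

\section{Online Summaries and $k$-Clustering}\label{sec:cluster}

In this section distances are not rescaled. Let $\OPT_{k,t}=\min_{|F|\le k}\cost_t(F)$. As in~\cite{CGMS26}, the algorithm is given $k$, $d_{\min}$, and bounds $n$ and $\Delta=n^{O(1)}$ on the length and the aspect ratio.

We recall their multi-price summary. For $0\le j\le\lceil\log_2(n\Delta)\rceil$, put $\Gamma_j=2^jd_{\min}$. Level $j$ runs an independent Meyerson sketch at price $f_j=\Gamma_j/(k(1+\lceil\ln n\rceil))$. Once it holds $B$ centers, it routes all further points. It stores its routing cost $Q^{(j)}$ and weights each center by the number of points assigned to it. Let $\widehat\cost_j(F)$ be the clustering cost of $F$ on these weighted centers. On a query, an offline $\rho$-approximation computes $k$ centers $F_j$ for each level. The algorithm reports the $F_j$ with the least \emph{certificate} $\alpha(\widehat\cost_j(F_j)+Q^{(j)})$.

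\begin{corollary}\label{cor:cluster}
For every constant $\nu>0$ there is a capacity $B=O(k\log n)$ for which this algorithm uses $O(k\log^2n)$ words and has the following guarantee. Against any generator that observes all levels, with probability at least $1-n^{-\nu}$, the reported centers cost $O(\rho)\,\OPT_{k,t}$ at every time $t$ by which more than $k$ distinct locations have appeared.
\end{corollary}

\begin{proof}
There are $O(\log n)$ levels, which gives the space bound. Fix a level $j$, and feed the actual stream to an uncapped sketch that has the same price and the same coins. Including the coins of the other levels in $W$ makes this an instance of our model.

Apply Proposition~\ref{prop:master} with $\beta=2$, $\eps=1$, $M=n$, and Lemma~\ref{lem:tails}(iii) with $\gamma=1$, both with inverse-polynomial failure probability. At every time $t\le n$ with $\OPT_{k,t}\le\Gamma_j$, the uncapped sketch then has $O(k\log n+\Gamma_j/f_j)=O(k\log n)$ centers and routing cost $O(f_jk\log n)=O(\Gamma_j)$. Choose $B$ larger than this bound on the count. Level $j$ then agrees with the uncapped sketch at all those times. A union bound covers all levels.

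The rest is the certificate argument of~\cite{CGMS26}. The triangle inequality gives, for every $F$,
\[
\cost_t(F)\le\alpha\bigl(\widehat\cost_j(F)+Q^{(j)}\bigr),\qquad\widehat\cost_j(F)\le\alpha\bigl(\cost_t(F)+Q^{(j)}\bigr).
\]
So each certificate bounds the true cost of its centers, and the certificate of level $j$ is at most $\alpha^2\rho\,\OPT_{k,t}+(\alpha^2\rho+\alpha)Q^{(j)}$. Take the least $j$ with $\Gamma_j\ge\OPT_{k,t}$, which exists because $\OPT_{k,t}\le n\Delta d_{\min}$. Then $Q^{(j)}=O(\Gamma_j)=O(\max\{\OPT_{k,t},d_{\min}\})$. Once more than $k$ locations have appeared, two of them share an optimal center, so $\OPT_{k,t}\ge d_{\min}/\alpha$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

An adaptive generator can separate the sketch from its replay by a factor of order $L_M$, and a fixed sequence can separate the sketch from the optimum by a factor of the same order. Theorem~\ref{thm:main} shows that these two losses do not multiply. The competitive ratio and both gaps for the center count are now known up to a factor $1+o(1)$, for every $\alpha$. Two questions about leading constants for the total cost remain.

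\paragraph{One-sided inflation.}
One-sided deflation attains the constant $c_\alpha$. By Remark~\ref{rem:exchange}, so does two-sided inflation. For one-sided inflation alone, our results only place the constant between $1$ and $c_\alpha$. For metrics this is the range from $1$ to $1.072$.

\begin{openprob}
Determine the leading constant of the one-sided inflation gap for the total cost.
\end{openprob}

\paragraph{Other spaces.}
For $1<\alpha<\alpha_0$, every metric is an $\alpha$-semi-metric, and every $\alpha$-semi-metric is an $\alpha_0$-semi-metric. The constant in Theorem~\ref{thm:introgap}(ii) therefore lies between $c_1\approx1.072$ and $c_{\alpha_0}=4-2\sqrt2\approx1.172$. Also, the attack of Section~\ref{sec:star} uses a star, and particular geometries may have smaller constants.

\begin{openprob}
Determine the leading constant for the total cost when $1<\alpha<\alpha_0$, on the line, and for squared Euclidean distances.
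\end{openprob}

\end{document}
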